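\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\noproof}{\begin{flushright}\ensuremath{\square}\end{flushright}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}

\begin{document}

\title[Topological complexity of a wedge]{Maurer-Cartan twisting and the topological complexity of a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We use the Lie models of function spaces given by Maurer-Cartan twisting to construct, for every $m\geq 20$, a finite $2$-connected complex $X$ with $\cat X\leq m-1$, $\TC(X)=m$ and $\TC(X\vee S^3)=m+1$. This disproves Farber's conjecture on the topological complexity of a wedge.
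\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The topological complexity $\TC(X)$ of a space $X$, introduced by Farber in \cite{F1}, is the least $k$ such that $X\times X$ is covered by $k+1$ open sets on each of which the two projections to $X$ are homotopic. It is modelled on the Lusternik-Schnirelmann category and shares many of its properties. However, the elementary formula $\cat(X\vee X')=\max\{\cat X,\cat X'\}$ has proved hard to transfer. The square of $X\vee X'$ is the union of $X\times X$, $X'\times X'$, $X\times X'$ and $X'\times X$, and by covering these four pieces separately one is led to expect that
\begin{equation}\label{farber}
\TC(X\vee X')\leq\max\{\TC(X),\TC(X'),\cat X+\cat X'\}.
\end{equation}
This inequality is Theorem 19.1 of \cite{F2}. Dranishnikov \cite{Dra} pointed out that its proof has a gap and named it \emph{Farber's conjecture}. He proved that $\TC(X\vee X')$ is at least $\max\{\TC(X),\TC(X'),\cat(X\times X')\}$ and at most the sum of the monoidal topological complexities of $X$ and $X'$. Later Dranishnikov and Sadykov \cite{DS} showed that this lower bound is attained whenever it exceeds the dimensions of $X$ and $X'$. To our knowledge the general case has remained open.

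Here we show that (\ref{farber}) is false, already for finite $2$-connected complexes and with $X'=S^3$. The four covers have to agree along $X\times *$, and we build a space $X$ for which they cannot. The cover of $X\times *$ that is needed for an extension over $X\times S^3$ is incompatible with the one that is needed for an extension over $X\times(S^3\times S^3)$, for a certain product $S^3\times S^3$ inside $X$.

We obtain $X$ from a subcomplex $Y$ of a product of spheres by attaching a family of cells parametrized by a manifold $W$. The attaching map is therefore a homotopy class in a component of the function space $F(W,Y)$. Our main tool is Lazarev's description of such a component as a Maurer-Cartan twisting \cite{Laz}; see also \cite{BFM,Ber}. Both the attaching class and the obstruction to (\ref{farber}) are written down as cycles for a twisted differential. The rational construction has further obstructions, which would increase $\TC(X)$ itself. We remove these by composing the attaching class with a torsion map that survives a few suspensions and is killed by a few more. This device goes back to Iwase's counterexample to Ganea's conjecture \cite{Iwa} and was applied to topological complexity in \cite{GGV}. The shape of the attaching class was suggested by the example of Lemaire and Sigrist \cite{LS}.

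The plan is the following. Section 2 collects the obstruction theory that we need, and Section 3 produces the torsion map from Thompson's computation of the $v_1$-periodic homotopy of spheres. In Section 4 we construct the attaching class by twisting and define $X$. The upper bounds for $\cat X$ and $\TC(X)$ are proved in Section 5. In Section 6 the obstruction is computed by a second twisting, and Section 7 contains the main theorem.

\subsection{Notation and conventions}
Category and topological complexity are normalized to vanish on a point, so that $\cat S^3=\TC(S^3)=1$. Spaces are pointed and have the homotopy type of CW complexes. Homotopies of sections of a fibration are vertical, and we use their homotopy extension property without comment. We write $F(W,Y)$ for the space of free maps and $F^f(W,Y)$ for its component containing $f$, with $f$ as the base point. Cohomology and Lie algebras are taken over $\Q$. `Maurer-Cartan' is shortened to `MC' and `differential graded Lie algebra' to `dgla'. Signs whose values play no role are written as $\pm$.

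\section{Planners and obstruction theory}
For a space $X$ let $J_k(X)\to X\times X$ be the fibrewise join of $k+1$ copies of the free path fibration. Its points are formal convex combinations $\sum_{i=0}^kw_i\lambda_i$ of paths with common end points, and its fibre is the join of $k+1$ copies of $\Omega X$. We regard $J_k(X)$ as a subspace of $J_{k+1}(X)$.

\begin{defi}
Let $p,q:A\to X$ be two maps. A \emph{$k$-planner in $X$ from $p$ to $q$} is a lift of $(p,q)$ to $J_k(X)$. When $p$ and $q$ are clear we speak of a $k$-planner over $A$.
\end{defi}

By \cite{Sch}, $\TC(X)\leq k$ if and only if there is a $k$-planner between the two projections $X\times X\to X$. Likewise $\cat X\leq k$ if and only if there is a $k$-planner from the identity to the constant map.

Reversing the paths of a planner $\alpha$ gives a planner $\bar\alpha$. An $i$-planner $\alpha$ from $p$ to $p'$ and a $k$-planner $\beta$ from $p'$ to $q$ have a \emph{concatenation} $\alpha\cdot\beta$, which is an $(i+k)$-planner from $p$ to $q$. To define it, give $\Delta^i\times\Delta^k$ the staircase triangulation and map it simplicially to $\Delta^{i+k}$ by $(a,b)\mapsto a+b$. At the vertex $(a,b)$ use the $a$th path of $\alpha$ followed by the $b$th path of $\beta$. This is natural, and it is compatible with reversal and with the inclusions $J_k\subset J_{k+1}$.

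\begin{prop}\label{conn}
Let $Y$ be a $2$-connected complex.
\begin{enumerate}
\item A $k$-planner in $Y$ extends over cells of dimension at most $3k+2$. A homotopy between two $k$-planners extends over cells of dimension at most $3k+1$.
\item Let $Y'$ be obtained from $Y$ by attaching cells of dimension at least $q\geq3$. Two $k$-planners in $Y$ over a complex of dimension at most $q+3k-3$ are homotopic if they are homotopic in $Y'$.
\end{enumerate}
\end{prop}
\begin{proof}
The fibre of $J_k(Y)$ is $\Sigma^k(\Omega Y)^{\wedge(k+1)}$, which is $(3k+1)$-connected. The pair $(\Omega Y',\Omega Y)$ is $(q-2)$-connected, so the map from this fibre to the fibre of $J_k(Y')$ is $(q+3k-2)$-connected. Both claims follow by obstruction theory.
\end{proof}

For a point $x$ of a product of spheres, $\supp x$ denotes the set of coordinates which differ from the base point. A \emph{polyhedral product} is a subcomplex for the product cell structure. The next statement is a version of the motion planners of \cite{CP,GGY}.

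\begin{prop}\label{planner}
On a finite product of odd-dimensional spheres there is a planner $\sigma$ between the two projections with the following properties. If $\supp x\cup\supp y$ has at most $k$ elements, then $\sigma(x,y)\in J_k$. The paths of $\sigma(x,y)$ lie in every polyhedral product that contains $x$ and $y$.
\end{prop}
\begin{proof}
On an odd sphere we have two rules. Rule 0 joins $x$ to $y\neq-x$ by the shortest geodesic. Rule 1 joins $x$ to $y\neq x$ by the shortest geodesic to $-y$, followed by the half circle given by a fixed nowhere vanishing vector field.

Put $\alpha_i=\dist(x_i,y_i)/\pi$. Arrange these numbers in decreasing order $\alpha_{(1)}\geq\alpha_{(2)}\geq\dots$, with $\alpha_{(0)}=1$ in front and $0$ at the end. Let $w_k=\alpha_{(k)}-\alpha_{(k+1)}$. Where $w_k>0$, the set of the $k$ coordinates with the largest $\alpha_i$ is locally constant. Define the path $\lambda_k$ by using rule 1 in these coordinates and rule 0 in the others. Let the $i$th coordinate move only during the time interval
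\[
\left[\tfrac12-\tfrac1{2\pi}\dist(x_i,*),\ \tfrac12+\tfrac1{2\pi}\dist(y_i,*)\right].
\]
This interval degenerates only if $x_i=y_i=*$. Rule 0 is in force near such a point, so $\lambda_k$ is continuous. The support of $\lambda_k$ lies in $\supp x$ up to time $1/2$ and in $\supp y$ afterwards. Finally, $w_k=0$ if $k$ exceeds the size of $\supp x\cup\supp y$. We set $\sigma=\sum w_k\lambda_k$.
\end{proof}

The next two propositions concern an arbitrary fibration with a chosen section.

\begin{prop}\label{untwist}
Let $K'\subset K$ be a pair of pointed complexes, $C'=\Sigma K'$ and $C=\Sigma K$. Let $(B,B',B_0)$ be either $(C,C',*)$ or $(C\times C,\ C\times C'\cup C'\times C,\ C\vee C)$. Consider a fibration over $B$ with a section $t$ and with fibre $\Gamma$. A section over $B'$ that agrees with $t$ on $B_0$ determines a pointed map $B'/B_0\to\Gamma$. The section extends over $B$ if and only if this map extends over $B/B_0$.
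\end{prop}
\begin{proof}
The space $B$ is a quotient of the cone on $K$, or of the square of this cone, and the quotient map is a homeomorphism away from $B_0$. After pulling back to this contractible space the fibration becomes trivial and $t$ becomes homotopic to a constant map. Extend this homotopy from the preimage of $B_0$ to the given section.
\end{proof}

\begin{prop}\label{loop}
Let $(A,A_0)$ be a finite CW pair with $A$ simply connected and with relative cells of dimensions in $[p,q]$. Let $j\leq 2p-q$ and $j\leq p-2$. For a fibration over $A$ with a section $t$, the space of sections that agree with $t$ on $A_0$ is a $j$-fold loop space.
\end{prop}
\begin{proof}
This is the space of fibrewise pointed maps out of $A\cup_{A_0}A$, regarded as a space over and under $A$. It suffices to show that $A\cup_{A_0}A$ is a $j$-fold fibrewise suspension.

Consider any space over and under $A$ with relative cells of dimensions in $[p,q]$, where $q\leq2p-1$. We desuspend it one cell at a time. If the part built so far is a fibrewise suspension, its homotopy fibre over $A$ is $\Sigma G$ with $G$ a $(p-2)$-connected space. The next cell, of dimension $i\leq 2p-1$, is attached along an element of $\pi_{i-1}(\Sigma G)$, and this is a suspension by the Freudenthal theorem. The desuspension has cells of dimensions in $[p-1,q-1]$, and our inequalities allow $j$ such steps.
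\end{proof}

For the lower bound we use the Kolmogorov-Ostrand trick, cf. \cite{Dra}.

\begin{prop}\label{compress}
Let $D$ be a map from a finite complex $A$ to a product of $k+2$ connected spheres. Suppose that $A$ is covered by $k+1$ open sets on each of which every coordinate of $D$ is null-homotopic. Then $D$ is homotopic to a map all of whose values have at most $k$ elements in their support.
\end{prop}
\begin{proof}
Take a partition of unity $\tau_0,\dots,\tau_k$ subordinate to the cover. Choose $k+2$ disjoint open intervals in $(0,1/(k+1))$, one for each coordinate $D_i$. Let $A_i$ be the closed set where no $\tau_j$ lies in the $i$th interval, and let $O_i\supset A_i$ be the open set where no $\tau_j$ equals its midpoint.

The set $O_i$ is a disjoint union of open sets, indexed by the nonempty set of those $j$ for which $\tau_j$ exceeds the midpoint. Each of them lies in a member of the cover. Hence $D_i$ is null-homotopic on $O_i$, and it can be deformed so as to send $A_i$ to the base point. At any point at most $k$ of the $\tau_j$ are less than $1/(k+1)$, so every point lies in at least two of the $A_i$.
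\end{proof}

\section{Unstable maps from Moore spaces}
Let $\ell$ be an odd prime and let $\Phi$ be the Bousfield-Kuhn functor of height one at $\ell$, cf. \cite{Bou,K2}. It takes pointed spaces to spectra and commutes with looping. For a Moore space $P$ with an Adams map $\Sigma^dP\to P$, the group $[P,\Phi Y]$ is naturally the colimit of the groups $[\Sigma^{kd}P,Y]$. We need the following case of Thompson's computation \cite{Tho}; see also \cite{Dav}.

\begin{theorem}\label{thompson}
Let $i=2(\ell-1)\ell^{15}-2$ and $c\geq16$. The group $A_c=\pi_{2c+1+i}\,\Phi S^{2c+1}$ is cyclic of order $\ell^{16}$, and the double suspension maps $A_c$ onto $\ell A_{c+1}$.
\end{theorem}
\noproof

\begin{rem}
In the cited sources the Snaith map identifies $A_c$ with a $v_1$-periodic stable homotopy group of the $2(\ell-1)c$-skeleton of $B\Sigma_\ell$. This group is the cokernel of multiplication by $\ell^{16}$ on a $K$-homology group $\Z/\ell^c$. The double suspension corresponds to the inclusion of skeleta \cite{K1}, which induces the injection $\Z/\ell^c\to\Z/\ell^{c+1}$. This accounts for the last assertion of the theorem.
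\end{rem}

\begin{prop}\label{gamma}
For every odd prime $\ell$ and every $n\geq40$ there are a mod $\ell^{16}$ Moore space $Z$ and a map $\gamma:Z\to S^n$, which is a suspension, with the following properties.
\begin{enumerate}
\item $\Sigma^{12}\gamma$ is essential.
\item $\Sigma^{16}\gamma$ is null-homotopic.
\item If $C$ is the mapping cone of $\gamma$, then $C\wedge C$ retracts onto $(C\wedge S^n)\cup(S^n\wedge C)$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $n=2c+1+\epsilon$ with $\epsilon\in\{1,2\}$. Pinching onto the top cell embeds $A_c=A_c/\ell^{16}$ naturally in the corresponding homotopy group of $\Phi S^{2c+1}$ with coefficients $\Z/\ell^{16}$. Let $g$ be the image of a generator. By Theorem \ref{thompson}, $\ell^a\Sigma^{2b}g=0$ if and only if $a+b\geq16$.

Represent $g$ by a map to $S^{2c+1}$ from a mod $\ell^{16}$ Moore space of large dimension. After composing with enough Adams maps we have, for actual homotopy classes,
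\[
\ell^8\Sigma^{14}g\neq0,\qquad \ell^8\Sigma^{16}g=0,\qquad \Sigma^{32}g=0.
\]
Put $S=S^{n-1}$ and $g_0=\Sigma^{\epsilon-1}g:Z_0\to S$. Let $\delta$ be the map of degree $\ell^8$ on $Z_0$, and put $\gamma_0=g_0\delta$ and $\gamma=\Sigma\gamma_0$. Then (1) and (2) hold.

For (3) let $K$ be the mapping cone of $\gamma_0$. The complex $K\wedge K$ is obtained from $K_1=(K\wedge S)\cup(S\wedge K)$ by attaching a cone along a map $\omega:\Sigma Z_0\wedge Z_0\to K_1$. Choose null-homotopies of $g_0\wedge1_S$ and $1_S\wedge g_0$. Composed with $\delta$, they give a splitting
\[
K_1\simeq(S\wedge S)\vee\Sigma(Z_0\wedge S)\vee\Sigma(S\wedge Z_0).
\]
The last two components of $\omega$ are $\pm\Sigma(1\wedge\gamma_0)$ and $\pm\Sigma(\gamma_0\wedge1)$. They are null because $Z_0$ is a $32$-fold suspension. The first component is the difference of two null-homotopies of $\gamma_0\wedge\gamma_0$. Both are obtained from null-homotopies of $g_0\wedge g_0$ by composing with $\delta\wedge\delta$, so this component factors through $\Sigma(\delta\wedge\delta)$. The latter map has degree $\ell^{16}$, and it is null because the identity of $Z_0$ has order $\ell^{16}$, cf. \cite{Nei}.

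Thus $\omega$ becomes null in the product of the three summands. The inclusion of a wedge into a product has a left inverse after one suspension, so $\Sigma\omega$ is null. Since $C\wedge C=\Sigma^2(K\wedge K)$, this proves (3).
\end{proof}

\section{Twisting and the attaching class}
Let $A$ be a commutative differential graded algebra and $L$ a dgla. An MC element $\xi\in A\otimes L$ defines the \emph{twisted} dgla $(A\otimes L)^\xi$, with differential $d^\xi=d+[\xi,-]$. We use the following result \cite[Theorem 8.1 and Proposition 6.3]{Laz}.

\begin{theorem}\label{laz}
Let $W$ be a finite simply connected complex with commutative model $A$, and let $Y$ be a simply connected complex of finite type with Lie model $L$. Homotopy classes of maps from $W$ to the rationalization of $Y$ correspond to equivalence classes of MC elements in $A\otimes L$. If $f$ corresponds to $\xi$, then the connected cover of $(A\otimes L)^\xi$ is a Lie model of $F^f(W,Y)$. In particular, for $k\geq1$ there is a natural isomorphism
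\[
\pi_{k+1}F^f(W,Y)\otimes\Q\cong H_k\bigl((A\otimes L)^\xi\bigr).
\]
\end{theorem}
\noproof

From now on we fix $m\geq20$ and put
\[
I=\{1,\dots,m\},\qquad I^+=I\cup\{v\},\qquad N=3m+21,\qquad n=N-8.
\]
Let $S_i=S^3$ for $i\in I$ and $S_v=S^{21}$. Let $M=\prod_{i\in I}S_i$, and let $M_k\subset M$ consist of the points with at most $k$ elements in their support.

\begin{defi}
We define three polyhedral products in $M\times S_v$:
\[
Y_a=M\cup(M_1\times S_v),\qquad Y_b=M_{m-2}\times S_v,\qquad Y=Y_a\cap Y_b=M_{m-2}\cup(M_1\times S_v).
\]
\end{defi}

Polyhedral products of spheres are formal. The Quillen model $L$ of $M\times S_v$ is the free Lie algebra on generators $u_J$, one for each nonempty $J\subset I^+$. The degree of $u_J$ is one less than the dimension of the corresponding cell, and
\[
du_J=\sum\pm[u_{J'},u_{J''}],
\]
where the sum is over the unordered partitions of $J$ into two nonempty sets. The models $L_a$, $L_b$ and $L_Y=L_a\cap L_b$ of the three subcomplexes are generated by those $u_J$ whose cells they contain. We write $u_i$ for $u_{\{i\}}$ and $x_i$ for the fundamental cohomology class of $S_i$.

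Let $W$ be the connected sum of $m$ copies of $S^3\times S^3$. Let $f:W\to M_1\subset Y$ map the $i$th summand to $S_i$ by the first projection. The manifold $W$ is formal. Its cohomology $A$ has a basis $1,x_i,y_i,w$ ($i\in I$) with
\[
x_ix_j=y_iy_j=0,\qquad x_iy_j=\delta_{ij}w,
\]
and $f$ corresponds to the MC element $\xi=\sum_{i\in I}x_i\otimes u_i$.

Consider the element
\[
\Theta=w\otimes u_{I^+}+\sum_{i\in I}\pm y_i\otimes u_{I^+\setminus i}\ \in\ (A\otimes L)^\xi.
\]
For each $i\in I$ a term $\pm w\otimes[u_i,u_{I^+\setminus i}]$ occurs once in $d\Theta$ and once in $[\xi,\Theta]$. We choose the signs in $\Theta$ so that these terms cancel. Every remaining term of $d^\xi\Theta$ involves a bracket $[u_{J\cup v},u_{J'}]$ with $J,J'\subset I$ disjoint and $|J|\leq m-2$.

Let $\kappa_a$ be the sum of the terms with $|J|\leq1$, and let $\kappa_b$ be the sum of the others. Then $\kappa_a\in A\otimes L_a$. In $\kappa_b$ we have $|J|\geq 2$, hence $|J'|\leq m-2$, and so $\kappa_b\in A\otimes L_b$. Explicitly,
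\begin{equation}\label{kappa}
\begin{split}
\kappa_a={}&w\otimes\Bigl(\pm[u_v,u_I]+\sum_{j\in I}\pm[u_{\{j,v\}},u_{I\setminus j}]\Bigr)\\
&+\sum_{i\in I}y_i\otimes\Bigl(\pm[u_v,u_{I\setminus i}]+\sum_{j\in I\setminus i}\pm[u_{\{j,v\}},u_{I\setminus\{i,j\}}]\Bigr).
\end{split}
\end{equation}

\begin{prop}\label{phi}
There is a class $\varphi\in\pi_nF^f(W,Y)$ which vanishes in $\pi_nF^f(W,Y_a)$ and in $\pi_nF^f(W,Y_b)$, and which is rationally a nonzero multiple of the class of $d^\xi\kappa_a$.
\end{prop}
\begin{proof}
Since $(d^\xi)^2\Theta=0$, we have $d^\xi\kappa_a=-d^\xi\kappa_b$. This element therefore lies in $A\otimes L_Y$. It is a cycle of degree $N-9=n-1$, and it bounds in both $(A\otimes L_a)^\xi$ and $(A\otimes L_b)^\xi$. By Theorem \ref{laz} a nonzero multiple of its class comes from $\pi_nF^f(W,Y)$, and the two images of this element have finite order. A further multiple has the required properties.
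\end{proof}

We fix $\varphi$ and regard it also as a cellular map $S^n\times W\to Y$ that restricts to $f$ on $*\times W$.

\begin{defi}\label{X}
Let $\ell$ be an odd prime, and let $\gamma$ and $C$ be as in Proposition \ref{gamma}. We define $X=X_\ell$ as the pushout
\[
X=Y\cup_\varphi(C\times W).
\]
\end{defi}
This is a finite $2$-connected complex. We write $c:C\times W\to X$ for the canonical map.

\section{The category and the topological complexity of $X$}
Let $\sigma$ be the planner of Proposition \ref{planner} on $M\times S_v$. It restricts to
\begin{itemize}
\item an $m$-planner in $Y$ over $Y\times Y$;
\item $m$-planners in $Y_a$ over $Y_a\times M_{m-9}$ and over $M_{m-9}\times Y_a$;
\item an $(m-1)$-planner $s$ in $Y_b$ over $Y_b\times *$, which over $Y\times*$ is an $(m-2)$-planner in $Y$.
\end{itemize}

We need one more planner. Let $U$ be a suspension and let $c'$ be a map from $U\times W$ to a space containing $Y$, equal to $f$ on $*\times W$. The two parts into which a point of $U$ cuts its meridian give a $1$-planner from $c'$ to the map $(u,w)\mapsto f(w)$. (Strictly speaking it lives on the unreduced suspension, which makes no difference up to homotopy.) Concatenate it with the $1$-planner $\sigma(f,*)$. The result is a $2$-planner $\theta$ from $c'$ to the constant map. It is natural in the target and for suspended maps of $U$. In particular $c$ has a $2$-planner $\theta$ in $X$, whose restriction to $S^n\times W$ is a planner in $Y$.

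\begin{prop}\label{cat}
We have $\cat X\leq m-1$.
\end{prop}
\begin{proof}
It suffices to show that $s\varphi$ and $\theta$ are homotopic as $(m-1)$-planners in $Y$ over $S^n\times W$, since then $s$ and $\theta$ can be glued.

By Proposition \ref{phi}, $\varphi$ extends to a map $\Sigma D^n\times W\to Y_b$, where $S^n=\Sigma\,\partial D^n$. Both planners extend, as planners in $Y_b$, over $\Sigma D^n\times W\simeq W$. So they are homotopic in $Y_b$ by Proposition \ref{conn}(1). The cells of $Y_b$ outside $Y$ have dimension at least $27$, and
\[
\dim(S^n\times W)=3m+19\leq27+3(m-1)-3.
\]
Proposition \ref{conn}(2) finishes the proof.
\end{proof}

\begin{prop}\label{TC}
We have $\TC(X)\leq m$.
\end{prop}
\begin{proof}
We extend the $m$-planner $\sigma$ from $Y\times Y$ to $X\times X$. Put $B=M_{m-9}$. Over $C\times W\times Y$ we have the $m$-planner $t=\theta\cdot\bar s$.

\emph{Step 1.} We claim that $\sigma(\varphi\times1)$ and $t$ are homotopic in $Y$ over
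\[
(S^n\times W\times B)\cup(*\times W\times Y).
\]
Extend $\varphi$ to a map $\Sigma D^n\times W\to Y_a$. Both planners then extend, as planners in $Y_a$, over $\Sigma D^n\times W\times B$. This space has the homotopy type of a complex of dimension $3m-21$, so the two planners are homotopic in $Y_a$. The cells of $Y_a$ outside $Y$ have dimension at least $3m-3$, and
\[
\dim(S^n\times W\times B)=6m-8\leq(3m-3)+3m-3.
\]
By Proposition \ref{conn}(2) the two planners are homotopic in $Y$ over $S^n\times W\times B$. The homotopy extends over $*\times W\times Y$ because this complex has dimension $3m$.

\emph{Step 2.} We extend $\sigma$ over $X\times Y$. Consider the fibration over $C$ whose fibre at $z$ is the space of $m$-planners in $X$ over $z\times W\times Y$ that agree with $t$ on $z\times W\times B$. It has the section $t$. After the homotopy of Step 1, $\sigma(\varphi\times 1)$ is a section over $S^n$ which agrees with $t$ at the base point. By Proposition \ref{untwist} we have to extend a map $S^n\to\Gamma$ over $C$, where $\Gamma$ is the fibre.

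Now $\Gamma$ is the space of sections of a fibration over $Y$ that are prescribed on $B$; the fibres of this fibration are spaces of planners over $W$. So $\Gamma$ is the product of the relative section spaces of the pairs
\[
(M_{m-2},M_{m-9})\qquad\text{and}\qquad(M_1\times S_v,M_1).
\]
Their relative cells have dimensions in $[3m-24,3m-6]$ and in $[21,24]$ respectively. Since $m\geq20$, Proposition \ref{loop} shows that $\Gamma$ is a $16$-fold loop space. As $\Sigma^{16}\gamma$ is null, every map $S^n\to\Gamma$ extends over $C$.

We obtain an extension of $\sigma$ over $X\times Y$ whose pullback to $C\times W\times B$ is homotopic to $\theta\cdot\bar s$. With the factors interchanged, the same argument gives an extension over $Y\times X$ whose pullback to $B\times C\times W$ is homotopic to $s\cdot\bar\theta$.

\emph{Step 3.} Consider the fibration over $C\times C$ whose fibre at $(z,z')$ is the space of $m$-planners in $X$ over $(z\times W)\times(z'\times W)$. It has the section $\theta\cdot\bar\theta$, since $4\leq m$. Step 2 gives a section over $C\times S^n\cup S^n\times C$, and it remains to extend it over $C\times C$.

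We have $f(W)\subset B$. Moreover $sf$ and $\theta|_{*\times W}$ are homotopic $(m-2)$-planners by Proposition \ref{conn}(1). Hence our section is homotopic to $\theta\cdot\bar\theta$ over each of the two axes of $C\times C$. The fibre is simply connected, again by Proposition \ref{conn}(1), so the two homotopies can be matched at the base point.

By Proposition \ref{untwist} we are left with extending a map from $(C\wedge S^n)\cup(S^n\wedge C)$ over $C\wedge C$. This is possible by Proposition \ref{gamma}(3).
\end{proof}

\section{The obstruction for the wedge}
Let $S_0$ be a further copy of $S^3$. Put
\[
V=S_0\vee(S_1\times S_2)\subset S_0\vee Y,\qquad Q=S_0\times S_1\times S_2,\qquad T=(Q\times S_v)\vee S^{3m}.
\]
Since $\varphi$ vanishes in $F^f(W,Y_b)$, the inclusion $Y\subset Y_b$ extends over $X$. We therefore have a map $p:X\vee S_0\to S_0\times M\times S_v$ which extends the inclusion of $Y\vee S_0$. Using the group structure of $S^3$, define $D:X\times V\to S_0\times M\times S_v$ by
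\[
D_i(x,z)=p_i(x)p_i(z)^{-1}\quad(0\leq i\leq m),\qquad D_v(x,z)=p_v(x).
\]
Let
\[
\rho:S_0\times M\times S_v\to(Q\times S_v)\times S^{3m}
\]
be given by the projection to $Q\times S_v$ and by the collapse of $M$ onto its top cell.

The complex $Y\times V$ has dimension $3m$, and the pair $((Q\times S_v)\times S^{3m},T)$ is $(3m+2)$-connected. So the restriction of $\rho D$ to $Y\times V$ compresses, uniquely up to homotopy, to a map
\[
h:Y\times V\to T.
\]
On $M_1\times V$ the map $\rho D$ already takes values in $Q$, and we leave it unchanged there. The map $h$ does not depend on $\ell$.

\begin{defi}
Let $P=W\times V$ and $a=h(f\times1):P\to Q\subset T$. We denote by
\[
\Lambda\in\pi_nF^a(P,T)
\]
the image of $\varphi$ under the map $F^f(W,Y)\to F^a(P,T)$ induced by $h$.
\end{defi}

\begin{prop}\label{necessary}
If $\TC(X\vee S_0)\leq m$, then $\Lambda\circ\gamma=0$.
\end{prop}
\begin{proof}
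The space $X\times V$ is covered by $m+1$ open sets on which the two projections are homotopic as maps to $X\vee S_0$. Every coordinate of $D$ is null-homotopic on these sets; for $D_v$ this holds because $p_v$ is constant on $V$. By Proposition \ref{compress} we may deform $D$ into the subspace of points with at most $m$ elements in their support.

The map $\rho$ sends this subspace into $T$. Indeed, if all $m$ coordinates in $M$ differ from the base point, then the coordinates in $S_0$ and $S_v$ do not. Furthermore, the top cell of $M$ is a maximal cell of the subspace. Pinching a sphere off this cell deforms $\rho$, on the subspace, to a map with values in the wedge $T$, and it is this deformed map that we use.

We get a map $X\times V\to T$. Its restriction to $Y\times V$ is homotopic to $h$ by uniqueness. Hence $h$ extends over $X\times V$, and so $\Lambda$ extends over $C$.
\end{proof}

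We now compute $\Lambda$ by twisting. A Lie model $L_T$ of $T$ is the free product, with zero differential, of the abelian Lie algebra on $u_0,u_1,u_2,u_v$ and the free Lie algebra on a generator $\iota$ of degree $3m-1$. The ideal generated by $\iota$ is the free Lie algebra on the module $\Q[u_0,u_1,u_2,u_v]\iota$.

The cohomology of $V$ has a basis $1,t_0,t_1,t_2,t_1t_2$. The components of $a$ give the classes
\[
a_0=-t_0,\qquad a_1=x_1-t_1,\qquad a_2=x_2-t_2
\]
in $H^3(P)$, and $a$ corresponds to the MC element $\eta=\sum_{i=0}^2a_i\otimes u_i$.

\begin{prop}\label{cycle}
Up to a nonzero rational factor, $\Lambda$ is represented in $(H^*(P)\otimes L_T)^\eta$ by the cycle
\begin{equation}\label{Lambda}
\pm y_2t_1t_2\otimes u_1u_v\iota\ \pm\ y_1t_1t_2\otimes u_2u_v\iota.
\end{equation}
\end{prop}
\begin{proof}
Put $R=I\setminus\{1,2\}$ and $x_R=\prod_{i\in R}x_i$. For dimension reasons the rational class of $h$ is determined by its effect on cohomology. The fundamental class of $S^{3m}$ pulls back to
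\[
(x_1-t_1)(x_2-t_2)x_R=t_1t_2x_R,
\]
because $x_1x_R=x_2x_R=0$ in $H^*(Y)$. Therefore $h$ corresponds to the MC element
\[
\eta_0+\bigl(x_1\otimes u_1+x_2\otimes u_2+x_v\otimes u_v\pm x_Rt_1t_2\otimes\iota\bigr),\qquad\eta_0=-\sum_{i=0}^2t_i\otimes u_i.
\]
The part in brackets is an MC element with coefficients in $H^*(Y)$ of the twisted dgla $(H^*(V)\otimes L_T)^{\eta_0}$. In other words it is a dgla map $\chi:L_Y\to(H^*(V)\otimes L_T)^{\eta_0}$. This map sends $u_1,u_2,u_v$ to the generators with the same names, sends $u_R$ to $\pm t_1t_2\otimes\iota$, and kills all other generators. By Theorem \ref{laz}, $\Lambda$ is a nonzero multiple of the class of $(1\otimes\chi)(d^\xi\kappa_a)$.

We read this element off from (\ref{kappa}). Each term of $d^\xi\kappa_a$ is a bracket of three generators. Their index sets partition $I^+$ if the coefficient is $w$, and $I^+\setminus i$ if the coefficient is $y_i$. A term survives $\chi$ only if all three index sets are among $\{1\},\{2\},\{v\},R$. This leaves the coefficients $y_1$ and $y_2$.

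For $y_1$ the relevant terms are $\pm[u_v,[u_2,u_R]]$ and $\pm[[u_2,u_v],u_R]$, and the second is killed because $u_2$ and $u_v$ commute in $L_T$. The case of $y_2$ is symmetric. This gives (\ref{Lambda}).
\end{proof}

The following computation says that (\ref{Lambda}) is not a boundary for the twisted differential.

\begin{prop}\label{nonzero}
There is no $z\in H^*(P)$ with $a_0z=0$, $a_1z=\pm y_2t_1t_2$ and $a_2z=\pm y_1t_1t_2$.
\end{prop}
\begin{proof}
Write $z=z_\emptyset+t_0z_0+t_1z_1+t_2z_2+t_1t_2z_{12}$ with coefficients in $H^*(W)$. The first equation gives $z_\emptyset=0$. The coefficient of $t_2$ in the third equation then gives $x_2z_2=0$. The coefficient of $t_1t_2$ in the second gives $\pm x_1z_{12}\pm z_2=\pm y_2$. Multiplying by $x_2$ we obtain $0=\pm w$, which is false.
\end{proof}

It remains to show that this rational class detects $\gamma$. The point is that only a bounded number of suspensions is involved.

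\begin{prop}\label{detect}
There is an integer $e\neq0$, depending only on $m$ and $\varphi$, with the following property. If $\gamma:Z\to S^n$ is a suspension of a map of connected finite complexes and $\Lambda\circ\gamma=0$, then $e\,\Sigma^{12}\gamma=0$.
\end{prop}
\begin{proof}
\emph{Step 1.} The retraction $T\to Q\times S_v$ makes $F^a(P,T)\to F^a(P,Q\times S_v)$ into a fibration with a section. Its fibre is the space of sections of a fibrewise pointed space $\mathscr F$ over $P$. Here $\mathscr F_p$ is the homotopy fibre of the retraction over $a(p)$, that is,
\[
\mathscr F_p\simeq(\Pi_p\times\Omega S_v)_+\wedge S^{3m},
\]
where $\Pi_p$ is the space of paths in $Q$ from $a(p)$ to the base point. Let $\Lambda'$ be the component of $\Lambda$ in the fibre. Since $\gamma$ is a suspension and the fibration has a section, $\Lambda\circ\gamma=0$ implies that $\Lambda'\circ\gamma$ is null in the space of sections of $\mathscr F$.

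Let $E_p$ be $Q$ with an arc attached from the base point to $a(p)$. It is the mapping cone of the map $S^0\to Q$ determined by $a(p)$. Running along the arc and then along a path defines a map $S^1\wedge(\Pi_p)_+\to E_p$. Together with the evaluation $\Sigma\Omega S_v\to S_v$ this gives a fibrewise map
\begin{equation}\label{eval}
S^2\wedge\mathscr F\to S^N\wedge E.
\end{equation}
Let $\Lambda''$ be the image of $\Lambda'$ in $\pi_{n+2}$ of the space of sections of $S^N\wedge E$. We have the fibrewise cofibre sequence
\begin{equation}\label{cofibre}
S^N\wedge Q\to S^N\wedge E\to S^{N+1}\to S^{N+1}\wedge Q,
\end{equation}
whose last map is, up to sign, the smash product with $a(p)$.

Since $\dim P=12$, maps from $S^{n+2}\wedge P_+$ to these spaces are in the stable range. The group $[S^{n+2}\wedge P_+,S^{N+1}]$ is finite because $H^7(P)=0$. So a nonzero multiple of $\Lambda''$ lifts to a map
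\[
\lambda:S^{n+2}\wedge P_+\to S^N\wedge Q.
\]
Let $\lambda_i:S^{n+2}\wedge P_+\to S^{N+3}$, for $i=0,1,2$, be its composites with the projections $Q\to S_i$. They define classes $[\lambda_i]\in H^9(P)$.

\emph{Step 2.} We claim that the triple $([\lambda_0],[\lambda_1],[\lambda_2])$ is not of the form $(a_0z,a_1z,a_2z)$.

Rationally, the fibrewise stabilization of $\mathscr F$ is given by the module $\Q[u_0,u_1,u_2,u_v]\iota$, the abelianization of the ideal generated by $\iota$. The stabilization of $\Lambda'$ is a nonzero multiple of the class of (\ref{Lambda}) in the corresponding twisted complex. The evaluation $\Sigma\Omega S_v\to S_v$ extracts the coefficient of $u_v$.

The three projections give a stable map $Q\to S_0\vee S_1\vee S_2$. It sends $E_p$ to the cone of the stable map $S^0\to S_0\vee S_1\vee S_2$ whose components are those of $a(p)$. This cone is given by the module $\Q[u_0,u_1,u_2]/(u_0,u_1,u_2)^2$, whose twisted complex is the cone of $z\mapsto(a_0z,a_1z,a_2z)$. The map induced by (\ref{eval}) from the free module $\Q[u_0,u_1,u_2]$ takes the generator to the generator, so it is the quotient map.

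Modulo triples $(a_0z,a_1z,a_2z)$, our triple is thus a nonzero multiple of
\[
(0,\ \pm y_2t_1t_2,\ \pm y_1t_1t_2).
\]
The claim follows from Proposition \ref{nonzero}.

\emph{Step 3.} By Step 2 there are classes $\Xi_i\in H_9(P)$ such that
\[
\sum_i\langle a_iz,\Xi_i\rangle=0\ \text{ for all }z\in H^6(P),\qquad\sum_i\langle[\lambda_i],\Xi_i\rangle\neq0.
\]
A suspension is rationally a wedge of spheres. After multiplying by a common integer we may therefore represent the $\Xi_i$ by maps $S^{10}\to\Sigma P_+$.

Let $\hat a_i:P_+\to P_+\wedge S_i$ be the graph of the $i$th component of $a$, and identify each $S_i$ with $S^3$. The map $\sum_i\Sigma\hat a_i\circ\Xi_i$ is zero in rational homology, so its suspension has finite order. Suspending once and multiplying again, we obtain maps $\Xi_i:S^{11}\to\Sigma^2P_+$ with
\begin{equation}\label{relation}
\sum_i\Sigma^2\hat a_i\circ\Xi_i=0.
\end{equation}
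Let $e$ be the sum of the degrees of the three maps
\[
\Sigma\lambda_i\circ(1\wedge\Xi_i):S^{n+1}\wedge S^{11}\to S^{N+4}.
\]
Then $e\neq0$, and $e$ has been defined without reference to $\gamma$.

\emph{Step 4.} Suppose that $\Lambda\circ\gamma=0$. By Step 1 the map $\lambda\circ(\Sigma^2\gamma\wedge1)$ becomes fibrewise null-homotopic in $S^N\wedge E$. A null-homotopy induces a map from the cofibre sequence of the inclusion of $\Sigma^2Z\wedge P_+$ in its cone to the sequence (\ref{cofibre}). This gives a map $z:\Sigma^3Z\wedge P_+\to S^{N+1}$ such that
\[
(z\wedge1_{S^3})\circ(1\wedge\hat a_i)=\pm\Sigma\lambda_i\circ(\Sigma^3\gamma\wedge1),\qquad i=0,1,2,
\]
with the same sign for all $i$.

Write $\Sigma^3Z\wedge P_+=\Sigma Z\wedge\Sigma^2P_+$. Compose the $i$th equation with $1_{\Sigma Z}\wedge\Xi_i$ and add the three results. The left hand side vanishes by (\ref{relation}). The right hand side is $\pm e\,\Sigma^{12}\gamma$, since composition with a suspension is additive.
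\end{proof}

\section{The topological complexity of a wedge}
We can now prove our main result.

\begin{theorem}\label{main}
For every $m\geq20$ there is a finite $2$-connected CW complex $X$ such that
\[
\cat X\leq m-1,\qquad\TC(X)=m,\qquad\TC(X\vee S^3)=m+1.
\]
\end{theorem}
\begin{proof}
Let $\ell$ be an odd prime that does not divide the integer $e$ of Proposition \ref{detect}, and let $X=X_\ell$. By Propositions \ref{cat} and \ref{TC} we have $\cat X\leq m-1$ and $\TC(X)\leq m$.

Suppose that $\TC(X\vee S^3)\leq m$. Then $e\,\Sigma^{12}\gamma=0$ by Propositions \ref{necessary} and \ref{detect}. The class $\Sigma^{12}\gamma$ is also killed by $\ell^{16}$, so it is zero. This contradicts Proposition \ref{gamma}(1). Hence $\TC(X\vee S^3)\geq m+1$.

Both equalities will follow once we show that $\TC(X)\leq k$, with $k\geq1$, implies $\TC(X\vee S^3)\leq k+1$. Take a $k$-planner over $X\times X$. Concatenate its restrictions to $X\times*$ and $*\times X$ with $1$-planners between the identity of $S^3$ and the constant map. This extends it to a $(k+1)$-planner over $X\times S^3$ and $S^3\times X$. The remaining cell, of dimension $6$, is dealt with by Proposition \ref{conn}(1).
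\end{proof}

\begin{cor}
Farber's conjecture (\ref{farber}) is false, and so is the formula
\[
\TC(X\vee X')=\max\{\TC(X),\TC(X'),\cat(X\times X')\}.
\]
Both fail for finite $2$-connected polyhedra.
\end{cor}
\begin{proof}
For $X$ as in Theorem \ref{main} and $X'=S^3$ the right hand sides are equal to $m$, because $\cat(X\times S^3)\leq\cat X+1\leq m$.
\end{proof}

\begin{rem}
The inclusion $Y\subset X_\ell$ is an equivalence after inverting $\ell$, and $\TC(Y\vee S^3)\leq m$ by Proposition \ref{planner}. So although the obstruction was found by a rational computation, the failure of (\ref{farber}) is concentrated at a single prime, which may be any sufficiently large one.
\end{rem}

\begin{rem}
The dimension of $X$ is much larger than $m$, as it must be in view of \cite{DS}. The bound $m\geq20$ comes from the estimates in Section 5, and we have not tried to optimize it.
\end{rem}

\end{document}
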